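\documentclass[reqno,10pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}
\newtheorem*{notation}{Notation}
\newcommand{\tM}{\tilde M}
\newcommand{\tom}{\tilde\omega}
\newcommand{\tV}{\tilde V}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tJ}{\tilde J}
\newcommand{\tI}{\tilde I}
\newcommand{\ts}{\tilde s}
\newcommand{\cE}{\mathcal E}
\newcommand{\tE}{\tilde{\mathcal E}}
\newcommand{\Mab}{\mathcal M}
\newcommand{\tMab}{\tilde{\mathcal M}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The range of the Kummer construction]{On the range of the Kummer construction for Kcsc metrics}
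\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a compact K\"ahler space with log terminal singularities, whose K-energy is coercive modulo a group of automorphisms, we find an explicit numerical range in which a K\"ahler class on an equivariant resolution contains a constant scalar curvature metric if and only if its Futaki invariant vanishes. The lost volume, plus the volume of the discrepancy divisor, has to be at most an explicit multiple of the coercivity constant. No local model is needed. For the blow up of a point we prove that this range has the optimal order: in dimension $m$, as the stability threshold $\sigma$ becomes small, the largest size up to which all blow ups have constant scalar curvature is comparable with $\sigma^{1/(m-1)}$.
\end{abstract}

\maketitle

{\it 2020 Math. Subject Classification:} 32Q15, 32Q26, 32W20, 58E11.

\section{Introduction}

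The purpose of this paper is to find out how far from the singular limit the Kummer construction goes on producing K\"ahler metrics of constant scalar curvature (Kcsc metrics for short).

We begin with the setting. The base is a compact connected normal K\"ahler space $(M,\omega)$ of dimension $m\geq 2$ with log terminal singularities. Manifolds and spaces with quotient singularities are the first examples, and the singular points need not be isolated. By a resolution we mean a bimeromorphic morphism $\pi\colon\tM\to M$ from a compact K\"ahler manifold, so that blow ups of smooth points are allowed. On $\tM$ we look at a K\"ahler class
\[
[\tom]=\pi^*[\omega]-[D],
\]
where $D$ is an effective real divisor. Traditionally $D=\eps D_1$, with $D_1$ a fixed exceptional divisor, and one lets $\eps$ tend to zero.

In that limit a great deal is known. For Kcsc orbifolds with isolated singularities and no holomorphic vector fields, Arezzo and Pacard \cite{AP1} obtained Kcsc metrics by gluing in scalar flat ALE spaces. Vector fields lead to balancing conditions, found in \cite{AP2,APS,Sz} for blow ups of points and by Arezzo, Lena and Mazzieri \cite{ALM} for Ricci-flat models. The Futaki invariant of these resolutions was expanded in \cite{ADM}, and blow ups of submanifolds were treated in \cite{SS}. The result closest to ours is due to Boucksom, Jonsson and Trusiani \cite{BJT}, who proved that coercivity of the K-energy passes, for small $\eps$, to every equivariant resolution of Fano type.

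All these theorems hold for $\eps$ below a bound which is not computed. In the gluing proofs the bound depends on the Kcsc metric of the base, which is usually unknown. The recent preprint \cite{Cr} points out this lack of control and obtains explicit examples from crepant resolutions of uniformly K-stable Fano varieties. Here we give a bound in general, and we show that for blow ups of points it has the right order.

Three numbers enter the answer. The first measures the size of the modification. Write $K_\pi=K_{\tM}-\pi^*K_M=\sum a_iE_i$ and $|K_\pi|=\sum|a_i|E_i$, set $V=[\omega]^m$ and $\tV=[\tom]^m$, and define the \emph{defect}
\begin{equation}\label{eq:defect}
\fd:=V-\tV+|K_\pi|\cdot[\tom]^{m-1}.
\end{equation}
To define the second we fix the scale. Let $B$ be an effective $\mathbb Q$-divisor on $\tM$, possibly zero, with $(\tM,B)$ klt, and assume that
\begin{equation}\label{eq:scale}
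[\omega]\pm c_1(M)\qquad\text{and}\qquad[\tom]+c_1(\tM)-[B]\qquad\text{are K\"ahler classes.}
\end{equation}
This can always be arranged by multiplying $\omega$ and $D$ by a large constant. Let $\tl$ be a smooth volume form on $\tM$ divided by $|s_B|^2$, and let $\alpha\in(0,1]$ be such that
\begin{equation}\label{eq:alpha}
\sup\Big\{\int_{\tM}e^{-\alpha\psi}\,\tl\ :\ \psi\text{ is $\omega$-psh},\ \sup\psi=0\Big\}<\infty .
\end{equation}
Such an $\alpha$ exists by \cite{Ti} and H\"older's inequality, and it does not depend on $D$. The third number is the coercivity constant $\sigma$ of the K-energy $\Mab$ of the base with respect to Aubin's functional $J$. The definitions are recalled in Section \ref{sec:prel}.

\begin{teo}\label{main}
Let $(M,\omega)$, $\pi$, $D$, $B$ and $\alpha$ be as above. Let $G$ be a connected Lie group, possibly trivial, acting holomorphically on $M$ and $\tM$, commuting with $\pi$ and preserving $D$. Suppose that there are $\sigma\in(0,1]$ and $C>0$ such that
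\begin{equation}\label{eq:coercive}
\Mab(\varphi)\geq\sigma\inf_{g\in G}J(g\varphi)-C
\end{equation}
for all bounded $\omega$-psh functions $\varphi$. If
\begin{equation}\label{eq:range}
\frac{\fd}{V}\leq\frac{\sigma}{20\,m^{7}}\Big(\frac{\alpha}{21}\Big)^{m+1},
\end{equation}
then $[\tom]$ contains a Kcsc metric if and only if its Futaki invariant vanishes on the Lie algebra of $G$.
\end{teo}

Inequality \eqref{eq:coercive} holds with $G=\operatorname{Aut}_0(M)$ when $M$ is a Kcsc manifold \cite{BDL1,BDL2}, and when $M$ is a K\"ahler-Einstein Fano variety with $[\omega]$ proportional to $c_1(M)$ \cite{Da}. The constant $C$ and the supremum in \eqref{eq:alpha}, which depend on the choice of metrics, do not appear in \eqref{eq:range}.

Let us see what the theorem says when $D=\eps D_1$, with $\pi^*[\omega]-[D_1]$ K\"ahler. If $\frac12\pi^*[\omega]+c_1(\tM)-[B]$ is nef, the last condition in \eqref{eq:scale} holds for every $\eps\leq\frac12$. After one rescaling this is the case for the blow up of a submanifold, with $B=0$, and for every resolution with all $a_i\leq0$, with $B=-K_\pi$. The right hand side of \eqref{eq:range} is then independent of $\eps$. If $D_1$ lies over finitely many points, the range takes the form
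\[
\eps^{m-1}\leq c\,\sigma\quad\text{in general},\qquad\qquad\eps^{m}\leq c\,\sigma\quad\text{if $\pi$ is crepant},
\]
with $c$ explicit. Over a centre of codimension $k$ the exponents become $k-1$ and $k$. The gain of one power in the crepant case corresponds to the term which is missing from the potential of a Ricci-flat model, and which is responsible for the difficulties met in \cite{ALM}.

It is natural to ask whether the linear relation between $\fd$ and $\sigma$ is a feature of the problem or of the proof. Let $M$ be a Kcsc manifold without holomorphic vector fields. Its \emph{stability threshold} $\sigma(\omega)>0$ is the supremum of the real numbers $\sigma$ for which $\Mab-\sigma J$ is bounded below. Denote by $\pi_p$ the blow up of a point $p$, with exceptional divisor $E_p$, and scale $\omega$ so that
\begin{equation}\label{eq:scale2}
[\omega]\pm2c_1(M)\qquad\text{and}\qquad\pi_p^*[\omega]-2m[E_p],\ \ p\in M,\qquad\text{are K\"ahler classes.}
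\end{equation}

\begin{teo}\label{sharp}
Let $(M,\omega)$ be a compact Kcsc manifold of dimension $m\geq2$, without nonzero holomorphic vector fields and satisfying \eqref{eq:scale2}. Put $\sigma=\min\{1,\sigma(\omega)\}$ and let $\eps>0$.
\begin{enumerate}
\item[(i)] For every $p\in M$, the class $\pi_p^*[\omega]-\eps[E_p]$ contains a Kcsc metric whenever
\[
\eps^{m-1}<\frac{\sigma}{20\,m^{8}\,(21V)^{m+1}} .
\]
\item[(ii)] There is a point $p\in M$ such that $\pi_p^*[\omega]-\eps[E_p]$ contains no Kcsc metric whenever
\[
\eps^{m-1}\geq3V\sigma\qquad\text{and}\qquad\eps\leq(5m)^{-2}.
\]
\end{enumerate}
\end{teo}

So, for small $\sigma$, the Arezzo-Pacard construction works at all points up to a size of order $\sigma^{1/(m-1)}$ and then fails, with constants depending only on $m$ and $V$. Arbitrarily small thresholds with bounded $V$ do occur (Example \ref{ex:ross}). In particular $\sigma$ cannot be replaced in \eqref{eq:range} by a smaller power of $\sigma$. The use of blow ups to test stability goes back to Stoppa \cite{St} and Donaldson \cite{Do}, and Proposition \ref{envblow} below is a version for K\"ahler potentials of Stoppa's expansion for test configurations.

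Some limitations should be stated. The numerical constants are certainly far from optimal, and we prove the optimality of the exponent only for blow ups of points. On a singular base our hypothesis is \eqref{eq:coercive}, and not the existence of a Kcsc metric. Unlike gluing, the proof gives no description of the metric.

The proof of Theorem \ref{main} runs in the direction opposite to gluing. If $[\tom]$ has no Kcsc metric, the theorem of Chen and Cheng \cite{CC1,CC2} provides a diverging sequence of twisted Kcsc metrics on $\tM$. We show that their potentials satisfy a $C^0$ estimate which is \emph{linear} in the energy, with a slope depending only on $m$, $V$ and $\alpha$. A Monge-Amp\`ere equation then carries each potential down to $M$. This raises the K-energy by at most a multiple of $\fd$ times the $C^0$ bound, which contradicts \eqref{eq:coercive}.

\smallskip
\noindent{\bf Structure of the paper:} Section \ref{sec:prel} fixes the notation and records the known results we use. Section \ref{sec:energy} compares the energy functionals of the two classes. The linear a priori estimate is proved in Section \ref{sec:apriori}. In Section \ref{sec:transplant} we carry potentials to the base and prove Theorem \ref{main}. Section \ref{sec:blow} contains the proof of Theorem \ref{sharp}, and Section \ref{sec:ex} gives examples and an equivariant version.

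\section{Notations and preliminaries}\label{sec:prel}

\subsection{Conventions}
We set $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that Ricci forms represent $c_1$, and the scalar curvature is the trace of the Ricci form. We compute on $\tM$ and omit $\pi^*$. Thus $\omega$ is a semipositive form of volume $V$. For the pluripotential theory used without comment we refer to \cite{GZ}.

\begin{notation}
The symbol $O(1)$ stands for a quantity bounded in terms of the fixed data: the spaces, the divisors, and the reference forms and measures. It may depend on $D$, but never on a potential or on an element of $G$. Only multiplicative constants have to be tracked.
\end{notation}

Fix a K\"ahler form $\tom$ in $[\tom]$, and let $\ell$ be the $\omega$-psh function defined by
\begin{equation}\label{eq:ell}
\omega+dd^c\ell=\tom+[D],\qquad\sup\ell=0 .
\end{equation}
The letter $\varphi$ denotes a bounded $\omega$-psh function and $u$ a bounded $\tom$-psh function. We write $\omega_\varphi=\omega+dd^c\varphi$, $\tom_u=\tom+dd^cu$, and always
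\[
\mu=\tom_u^m,\qquad\psi=u+\ell .
\]
The function $\psi$ is $\omega$-psh. Comparing suprema with averages gives
\begin{equation}\label{eq:sup}
\sup u-O(1)\leq\sup\psi\leq\sup u .
\end{equation}
For $g\in G$ write $g^*\omega=\omega+dd^c\chi_g$ with $\sup\chi_g=0$, and put
\[
g\varphi=g^*\varphi+\chi_g,\qquad gu=g^*u+\chi_g+g^*\ell-\ell .
\]
Since $g$ preserves $D$, the function $g^*\ell-\ell$ is smooth and $\tom_{gu}=g^*\tom_u$.

By \eqref{eq:scale} there is a smooth metric on $-K_M$ whose curvature $\rho$ makes $\theta_-:=\omega-\rho$ a K\"ahler form on $M$. It defines a measure $\lambda$, which we normalize to have mass one, with Ricci current $\rho-[K_\pi]$ on $\tM$. We also fix a K\"ahler form $\theta_+$ on $M$ in the class $[\omega]+c_1(M)$. Finally, we choose the measure $\tl$ of \eqref{eq:alpha} so that its Ricci current is $\tilde\rho+[B]$, with $\tilde\rho$ smooth and $\tom+\tilde\rho>0$.

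\subsection{The energy functionals}
Let $S$ be the sum of a smooth closed $(1,1)$-form and of a real divisor. We set
\[
\cE(\varphi)=\frac1{m+1}\sum_{j=0}^m\int\varphi\,\omega_\varphi^j\wedge\omega^{m-j},\qquad
\cE^S(\varphi)=\sum_{j=0}^{m-1}\int\varphi\,\omega_\varphi^j\wedge\omega^{m-1-j}\wedge S,
\]
\[
I(\varphi)=V\sup\varphi-\int\varphi\,\omega_\varphi^m,\qquad J(\varphi)=V\sup\varphi-\cE(\varphi).
\]
The last two differ from Aubin's functionals by $O(1)$. We shall use the standard relations
\begin{gather}
\int(\varphi-\varphi')\,\omega_\varphi^m\leq\cE(\varphi)-\cE(\varphi')\leq\int(\varphi-\varphi')\,\omega_{\varphi'}^m,\qquad
\cE(\varphi)=\int_0^1dt\int\varphi\,\omega_{t\varphi}^m,\label{eq:concave}\\
\max\{0,\tfrac1mJ-O(1)\}\leq I-J\leq mJ,\label{eq:aubin}\\
\cE^\omega(\varphi)=(m+1)\cE(\varphi)-\int\varphi\,\omega_\varphi^m,\qquad
\cE^{S+dd^cf}(\varphi)=\cE^S(\varphi)+\int f\,(\omega_\varphi^m-\omega^m).\label{eq:parts}
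\end{gather}
Here $f$ may have logarithmic singularities along a divisor. The functionals of $\tom$ carry a tilde and satisfy the same relations.

For a positive measure $\nu$ of mass $|\nu|\leq V$ we put $\Ent(\nu|\lambda)=\int\log(\nu/\lambda)\,\nu$, with the value $+\infty$ if $\nu$ is not absolutely continuous. Jensen's inequality reads
\begin{equation}\label{eq:jensen}
\int f\,\nu\leq\Ent(\nu|\lambda)+|\nu|\log\int e^f\lambda+O(1).
\end{equation}
Let $s=m\,c_1(M)\cdot[\omega]^{m-1}/V$ and $\ts=m\,c_1(\tM)\cdot[\tom]^{m-1}/\tV$. The K-energy of the base is
\[
\Mab(\varphi)=\Ent(\omega_\varphi^m|\lambda)-\cE^\rho(\varphi)+s\,\cE(\varphi).
\]
The K-energy $\tMab$ of $\tM$ is given by the same formula, with a smooth volume form and its Ricci form. By \eqref{eq:parts} we may use instead $\tl$ or $\lambda$ and their Ricci currents:
\begin{align}
\tMab(u)&=\Ent(\mu|\tl)-\tE^{\tilde\rho+B}(u)+\ts\,\tE(u)+O(1)\label{eq:MB}\\
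&=\Ent(\mu|\lambda)-\tE^{\rho-K_\pi}(u)+\ts\,\tE(u)+O(1).\notag
\end{align}
Now $\rho$ is cohomologous to $\pm(\theta_\pm-\omega)$. Using \eqref{eq:ell} and \eqref{eq:parts} we obtain, for either choice of sign,
\begin{align}
\Mab(\varphi)&=\Ent(\omega_\varphi^m|\lambda)\mp\cE^{\theta_\pm}(\varphi)\mp\int\varphi\,\omega_\varphi^m+\big(s\pm(m+1)\big)\cE(\varphi)+O(1),\label{eq:M1}\\
\tMab(u)&=\Ent(\mu|\lambda)\mp\tE^{\theta_\pm}(u)\mp\int\psi\,\mu+\big(\ts\pm(m+1)\big)\tE(u)+\tE^{K_\pi\pm D}(u)+O(1).\label{eq:M2}
\end{align}
The upper signs will serve for Theorem \ref{main} and the lower ones for Theorem \ref{sharp}(ii).

\subsection{Intersection numbers}
We have
\begin{equation}\label{eq:lost}
V-\tV=\sum_{j=0}^{m-1}D\cdot[\omega]^j\cdot[\tom]^{m-1-j},
\end{equation}
and each summand is nonnegative. Since $[\omega]\pm c_1(M)$ are nef, $|s|\leq m$ and
\[
\big|c_1(M)\cdot([\omega]^{m-1}-[\tom]^{m-1})\big|\leq V-\tV .
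\]
Hence $|\ts\tV-sV|\leq m\fd$, and
\begin{equation}\label{eq:s}
|\ts-s|\,\tV\leq2m\,\fd .
\end{equation}
From now on we assume that $\fd\leq V/(10m)$, which is true in the ranges of both theorems. Then
\begin{equation}\label{eq:s2}
\tV\geq\tfrac{19}{20}V,\qquad|\ts|\leq m+1 .
\end{equation}

\subsection{Two consequences of uniform integrability}
Put $\gamma=\alpha/4$. Let $\cP$ be the set of functions with supremum $0$ which are either $\omega$-psh or $\tom$-psh. By \eqref{eq:alpha}, together with \eqref{eq:sup} and $u\geq\psi$,
\begin{equation}\label{eq:P}
\int e^{-4\gamma f}\,\tl=O(1)\qquad\text{for all }f\in\cP .
\end{equation}

\begin{lemma}\label{integrability}
Let $f_1,f_2\in\cP$ and $L\in\mathbb R$.
\begin{enumerate}
\item[(i)] If $0\leq\nu\leq e^{\gamma(L-f_1-f_2)}\tl$ and $|\nu|\leq V$, then $\int(-f)\,\nu\leq L|\nu|+O(1)$ for all $f\in\cP$.
\item[(ii)] Let $\vartheta$ be $\omega$ or $\tom$. If $v$ is a bounded $\vartheta$-psh function with $\vartheta_v^m\leq e^{\gamma(v+L-f_1-f_2)}\tl$, then $v\geq-L-O(1)$.
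\end{enumerate}
\end{lemma}

\begin{proof}
(i) By H\"older's inequality and \eqref{eq:P}, $\int e^{-\gamma f}\nu\leq O(1)e^{\gamma L}$. Now apply Jensen's inequality to the probability measure $\nu/|\nu|$.

(ii) The function $h=e^{-\gamma(f_1+f_2)}\geq1$ is uniformly bounded in $L^2(\tl)$. Since $(\tM,B)$ is klt, the density of $h\tl$ with respect to a smooth volume form is uniformly bounded in $L^q$, for some $q>1$. By Ko\l odziej's estimate, in the form \cite[Theorem 2.1]{EGZ} valid for semipositive forms of positive volume, there is a $\vartheta$-psh function $v'$ with
\[
\vartheta_{v'}^m=c\,h\tl,\qquad-O(1)\leq v'\leq0,\qquad\log c=O(1).
\]
Choose $C=O(1)$ with $e^{-\gamma C}<c$, and let $U=\{v<v'-L-C\}$. The comparison principle gives
\[
c\int_Uh\tl\leq\int_U\vartheta_v^m\leq e^{-\gamma C}\int_Uh\tl .
\]
So $U$ has measure zero. As $v$ and $v'$ are quasi-psh, $U$ is empty.
\end{proof}

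\subsection{The continuity path}
Let $s_u$ and $\tr_u$ be the scalar curvature and the trace of $\tom_u$, and let $\Delta_u=\tr_udd^c$. Chen's path \cite{Ch} is the family of equations
\begin{equation}\label{eq:path}
s_u-\ts=\tau\,(\tr_u\tom-m),\qquad\sup u=0,\qquad\tau\geq0 .
\end{equation}
The set of $\tau>0$ for which a smooth solution exists is open and contains all large numbers \cite{Ch,Ha}. For $\tau>0$ the solution is unique and minimizes $\tMab+\tau(\tI-\tJ)$ among K\"ahler potentials \cite{BB}. A sequence of solutions with bounded $\tau$ and bounded entropy $\Ent(\mu|\tom^m)$ subconverges smoothly to a solution \cite{CC1,CC2}.

\begin{lemma}\label{diverge}
If $[\tom]$ contains no Kcsc metric, there are a bounded sequence $\tau_j>0$ and corresponding solutions $u_j$ of \eqref{eq:path} with $\tJ(u_j)\to\infty$.
\end{lemma}

\begin{proof}
Let $(\tau_*,\infty)$ be the largest half line in $(0,\infty)$ on which \eqref{eq:path} is solvable, and let $\tau_j\downarrow\tau_*$. There is no solution for $\tau_*$, by openness if $\tau_*>0$ and by hypothesis if $\tau_*=0$. So the entropy of $u_j$ tends to infinity. On the other hand $\tMab(u_j)\leq\tMab(0)$, and the terms of $\tMab$ other than the entropy are bounded by a multiple of $\tJ$.
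\end{proof}

\section{Comparison of the energies}\label{sec:energy}

For a bounded $\omega$-psh function $\varphi$, let $P\varphi$ be the largest $\tom$-psh function such that $P\varphi+\ell\leq\varphi$. It is bounded, since $P\varphi\geq\inf\varphi$. For $C>\sup P\varphi$, the function $P\varphi+\ell$ is the largest $\omega$-psh function below $\min\{\varphi,\ell+C\}$, and it touches $\ell+C$ only on the support of $D$. By \cite[Lemma 3.7]{DDL}, the non-pluripolar measure of such an envelope is at most the sum of the measures of the two obstacles, each restricted to its contact set. Hence
\begin{equation}\label{eq:envelope}
\tom_{P\varphi}^m\leq\mathbf 1_{\{P\varphi+\ell=\varphi\}}\,\omega_\varphi^m .
\end{equation}

\begin{lemma}\label{energy}
If $\varphi\leq0$, then $\cE(\varphi)\leq\tE(P\varphi)$. For arbitrary $\varphi$ and $u$ with $\psi\leq\varphi$,
\begin{align}
\cE(\varphi)&\leq\tE(u)+\int(\varphi-\psi)\,\mu+(V-\tV)\sup\varphi,\label{eq:E}\\
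J(\varphi)&\geq\tJ(u)-\int(\varphi-\psi)\,\mu-O(1).\label{eq:J}
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi\leq0$ and $u_t=P(t\varphi)$, and take $0\leq t<t'\leq1$. Then $u_t\leq t\varphi-\ell$ everywhere, while $u_{t'}=t'\varphi-\ell$ almost everywhere for $\tom_{u_{t'}}^m$. By \eqref{eq:concave} and \eqref{eq:envelope},
\[
\tE(u_{t'})-\tE(u_t)\geq\int(u_{t'}-u_t)\,\tom_{u_{t'}}^m\geq(t'-t)\int\varphi\,\tom_{u_{t'}}^m\geq(t'-t)\int\varphi\,\omega_{t'\varphi}^m .
\]
Summing over finer and finer partitions of $[0,1]$ gives $\tE(u_1)-\tE(u_0)\geq\cE(\varphi)$. Since $u_0\geq0$, the first claim follows.

In general, apply the first claim to $\varphi-\sup\varphi$. This gives $\cE(\varphi)\leq\tE(P\varphi)+(V-\tV)\sup\varphi$. Moreover
\[
\tE(P\varphi)-\tE(u)\leq\int(P\varphi-u)\,\mu\leq\int(\varphi-\psi)\,\mu,
\]
which proves \eqref{eq:E}. It follows that $J(\varphi)\geq\tV\sup\varphi-\tE(u)-\int(\varphi-\psi)\mu$, and \eqref{eq:J} is a consequence of \eqref{eq:sup}.
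\end{proof}

\begin{lemma}\label{twisted}
Let $\theta$ be $\theta_+$ or $\theta_-$. If $\psi\leq\varphi$ and $|\varphi|,|u|\leq L$, then
\[
\tE^\theta(u)\leq\cE^\theta(\varphi)+2m(m-1)L\,\fd+O(1).
\]
If $D$ lies over finitely many points of $M$, the term containing $L$ can be omitted.
\end{lemma}

\begin{proof}
Consider $m$ pairs $(\vartheta_i,v_i)$, each equal to $(\omega,\varphi)$ or to $(\tom,u)$, and the mixed energy
\[
\sum_{i=1}^m\int v_i\,\bigwedge_{l<i}(\vartheta_l+dd^cv_l)\wedge\bigwedge_{l>i}\vartheta_l\wedge\theta .
\]
Integration by parts shows that it does not depend on the order of the pairs. Call it $e_j$ when $j$ of the pairs are equal to $(\omega,\varphi)$. Then $e_0=\tE^\theta(u)$ and $e_m=\cE^\theta(\varphi)$.

To compute $e_{j+1}-e_j$, put the pair which changes in the last place. Set
\[
T=\bigwedge_{l<m}(\vartheta_l+dd^cv_l)\wedge\theta,\qquad T_0=\bigwedge_{l<m}\vartheta_l\wedge\theta,\qquad
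S_i=\bigwedge_{l<i}(\vartheta_l+dd^cv_l)\wedge\bigwedge_{i<l<m}\vartheta_l\wedge\theta .
\]
Since $\omega-\tom=[D]-dd^c\ell$ and $\sum_{i<m}dd^cv_i\wedge S_i=T-T_0$, we get
\begin{align*}
e_{j+1}-e_j&=\int(\varphi-u)\,T+\sum_{i<m}\int v_i\,S_i\wedge(\omega-\tom)\\
&=\int(\varphi-\psi)\,T+\sum_{i<m}\int_Dv_i\,S_i+\int\ell\,T_0 .
\end{align*}
The first term of the last line is nonnegative, and the third is $O(1)$. The measure $S_i\wedge[D]$ is positive. Its mass is at most $2(V-\tV)$, by \eqref{eq:lost} and because $2[\omega]-[\theta]$ is nef. The mass is zero if $D$ lies over finitely many points, since $\theta$ comes from $M$. Summing over $j=0,\dots,m-1$ proves the lemma.
\end{proof}

\section{Nonlinear analysis on the resolution}\label{sec:apriori}

The estimate below rests on comparison with an auxiliary Monge-Amp\`ere equation. This idea is due to Chen and Cheng \cite{CC1}, and it was developed in \cite{GPT} and, in pluripotential form, in \cite{DJL}. What we need in addition is linear dependence on the energy, with an explicit slope.

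\begin{prop}\label{apriori}
Let $u=u_j$ be the sequence of Lemma \ref{diverge}. For $j$ large there are $w\in\cP$ and $N>0$ such that
\begin{equation}\label{eq:N}
-N\leq u\leq0,\qquad\mu\leq e^{\gamma(N-w)}\tl,
\end{equation}
and
\begin{equation}\label{eq:N2}
N\leq\frac{48\,m^3}{\alpha}\Big(\frac{21}{\alpha}\Big)^{m}\,\frac{\tJ(u)}{V}+O(1).
\end{equation}
\end{prop}

\begin{proof}
We write $\tau$, $\tI$, $\tJ$ for $\tau_j$, $\tI(u)$, $\tJ(u)$.

\emph{Step 1: the entropy.} Since $u\leq0$, we have $\tE^{\tom+\tilde\rho+B}(u)\leq0$. Also $\tE^{\tom}(u)=\tI-(m+1)\tJ\geq-m\tJ$. By \eqref{eq:MB} and \eqref{eq:s2},
\[
\tMab(u)\geq\Ent(\mu|\tl)-(2m+1)\tJ-O(1).
\]
The minimizing property gives $\tMab(u)+\tau(\tI-\tJ)\leq\tMab(0)$. With \eqref{eq:aubin} this yields
\begin{equation}\label{eq:ent}
\Ent(\mu|\tl)+\frac\tau m\,\tJ\leq(2m+1)\tJ+O(1).
\end{equation}
The entropy is bounded below and $\tJ\to\infty$. So for $j$ large we have $\tau\leq2m^2+m+1$, and therefore $1+\tau\leq3m^2$.

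\emph{Step 2: the volume form.} Write $\mu=e^F\tl$ and $\Phi=F-(1+\tau)u$. The function $\Phi\geq F$ is smooth away from the support of $B$, and it tends to $-\infty$ along that support. Where it is smooth, $\Delta_uF=\tr_u\tilde\rho-s_u$ and $\Delta_uu=m-\tr_u\tom$. Thus \eqref{eq:path} gives
\begin{equation}\label{eq:sub}
\Delta_u\Phi=\tr_u(\tom+\tilde\rho)-\ts-m\geq-(2m+1).
\end{equation}
The positive part $\Phi_+$ is continuous, so there is a smooth function $h$ with $\Phi_++1\leq h\leq\Phi_++2$. Let $A=\tV^{-1}\int h\,\mu$. We have $\int F_+\,\mu\leq\Ent(\mu|\tl)+O(1)$ and $\tI\leq(m+1)\tJ$. By \eqref{eq:ent} and \eqref{eq:s2},
\begin{equation}\label{eq:A}
A\leq\frac{2m+1+3m^2(m+1)}{\tV}\,\tJ+O(1)\leq6m^3\,\frac{\tJ}{V}+O(1).
\end{equation}
By Yau's theorem there is a smooth $w\in\cP$ with $\tom_w^m=A^{-1}h\,\mu$. The arithmetic-geometric mean inequality gives
\[
\Delta_u(w-u)=\tr_u\tom_w-m\geq m(h/A)^{1/m}-m .
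\]
The function $\Phi+\frac\gamma2(w-u)$ attains its maximum at a point $x$ outside the support of $B$. At $x$, by \eqref{eq:sub},
\[
(h/A)^{1/m}\leq1+\frac{2(2m+1)}{m\gamma}\leq1+\frac{20}{\alpha}\leq\frac{21}{\alpha}.
\]
Hence $\Phi(x)\leq A':=(21/\alpha)^mA$. Since $u$ and $w$ are nonpositive, we conclude that on all of $\tM$
\begin{equation}\label{eq:F}
F\leq\Phi\leq A'+\frac\gamma2\|u\|_\infty-\gamma w .
\end{equation}

\emph{Step 3: the potential.} Inequality \eqref{eq:F} says that $\tom_u^m\leq e^{\gamma(u+L-u-w)}\tl$, where $L=A'/\gamma+\frac12\|u\|_\infty$. Lemma \ref{integrability}(ii), with $f_1=u$ and $f_2=w$, gives $\|u\|_\infty\leq L+O(1)$. Therefore
\[
\|u\|_\infty\leq\frac{2A'}\gamma+O(1).
\]
Inserting this in \eqref{eq:F}, we obtain \eqref{eq:N} with $N=2A'/\gamma+O(1)$. Finally \eqref{eq:N2} follows from \eqref{eq:A}.
\end{proof}

\section{Transplanted potentials}\label{sec:transplant}

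A potential on $\tM$ accounts only for the volume $\tV$. We now supply the missing volume, in such a way that the new potential lies above $\psi$ but remains close to it on average.

\begin{prop}\label{transplant}
Let $u$ be a smooth K\"ahler potential on $\tM$ which satisfies \eqref{eq:N} for some $N>0$ and $w\in\cP$. Then there is a bounded $\omega$-psh function $\varphi$ such that
\begin{align}
\Mab(\varphi)&\leq\tMab(u)+8m^2N\fd+O(1),\label{eq:T1}\\
J(g\varphi)&\geq\tJ(gu)-O(1)\qquad\text{for all }g\in G.\label{eq:T2}
\end{align}
\end{prop}

\begin{proof}
Since $\ell\in\cP$, the measure $e^{-\gamma\psi}\mu$ has density in $L^4$. By \cite[Theorem 4.1]{EGZ} there is a unique bounded $\omega$-psh solution of
\begin{equation}\label{eq:MA}
\omega_\varphi^m=e^{\gamma(\varphi-\psi)}\mu .
\end{equation}

\emph{Step 1: comparison with $\psi$.} Let $k>\|\varphi\|_\infty$. The set $U=\{\varphi<\psi\}$ coincides with $\{\varphi<\max(\psi,-k)\}$, and it lies in the open set $\{\psi>-k\}$, where $\omega_\psi^m=\mu$. The comparison principle gives $\mu(U)\leq\int_Ue^{\gamma(\varphi-\psi)}\mu$. So $\mu(U)=0$, and $\varphi\geq\psi$ everywhere. Consequently
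\[
\nu:=\omega_\varphi^m-\mu\geq0,\qquad|\nu|=V-\tV\leq\fd .
\]
From $x\leq e^x-1$ we get
\begin{equation}\label{eq:close}
0\leq\gamma\int(\varphi-\psi)\,\mu\leq|\nu|=O(1).
\end{equation}
For $g\in G$ we have $g\varphi-(gu+\ell)=g^*(\varphi-\psi)\geq0$ and $\tom_{gu}^m=g^*\mu$. Hence the pair $(g\varphi,gu)$ satisfies \eqref{eq:close} as well, and \eqref{eq:T2} follows from \eqref{eq:J}.

\emph{Step 2: bounds for $\varphi$.} By \eqref{eq:close}, $\int\varphi\,\mu\leq O(1)$. Lemma \ref{integrability}(i), applied to the measure $\mu$ and to $f=\varphi-\sup\varphi$, then gives $\sup\varphi\leq N+O(1)$. By \eqref{eq:N} and \eqref{eq:MA},
\[
\omega_\varphi^m\leq e^{\gamma(\varphi+2N-\ell-w)}\tl .
\]
Using Lemma \ref{integrability}(ii) for the lower bound, we arrive at
\begin{equation}\label{eq:bounds}
-2N-O(1)\leq\varphi\leq N+O(1),\qquad\nu\leq\omega_\varphi^m\leq e^{\gamma(3N-\ell-w)+O(1)}\tl .
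\end{equation}
One more application of Lemma \ref{integrability}(i) gives
\begin{equation}\label{eq:nu}
\int(-f)\,\nu\leq3N\fd+O(1)\qquad\text{for all }f\in\cP .
\end{equation}

\emph{Step 3: the entropy.} Consider the fixed function $\zeta=\frac12\big(\log(\lambda/\tl)+\ell\big)$. It satisfies
\[
2(\omega+dd^c\zeta)=\theta_-+(\tom+\tilde\rho)+[K_\pi+B+D].
\]
So $\zeta$ is $\omega$-psh away from the exceptional locus of $\pi$. The image of that locus has codimension at least two in the normal space $M$, hence $\zeta$ extends to an $\omega$-psh function. Thus $\zeta-\sup\zeta\in\cP$. Since $\log(\tl/\lambda)=\ell-2\zeta\leq-2\zeta$, \eqref{eq:bounds} gives
\[
\log(\omega_\varphi^m/\lambda)\leq\gamma(3N-\ell-w)-2\zeta+O(1).
\]
By \eqref{eq:nu}, the integral of the right hand side against $\nu$ is at most $(9\gamma+6)N\fd+O(1)$. As $\gamma\leq\frac14$, \eqref{eq:MA} and \eqref{eq:close} yield
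\[
\Ent(\omega_\varphi^m|\lambda)=\Ent(\mu|\lambda)+\gamma\int(\varphi-\psi)\,\mu+\int\log(\omega_\varphi^m/\lambda)\,\nu\leq\Ent(\mu|\lambda)+9N\fd+O(1).
\]

\emph{Step 4: the other terms.} We compare \eqref{eq:M1} and \eqref{eq:M2} with the upper signs. Up to $O(1)$,
\begin{align*}
-\cE^{\theta_+}(\varphi)&\leq-\tE^{\theta_+}(u)+4m(m-1)N\fd,\\
-\int\varphi\,\omega_\varphi^m&\leq-\int\psi\,\mu+2N\fd,\\
(s+m+1)\,\cE(\varphi)&\leq(\ts+m+1)\,\tE(u)+(4m+1)N\fd,\\
0&\leq\tE^{K_\pi+D}(u)+mN\fd .
\end{align*}
The first line is Lemma \ref{twisted} with $L=2N+O(1)$. The second follows from $\varphi\geq\psi$ and \eqref{eq:bounds}. For the third, \eqref{eq:E} gives $\cE(\varphi)\leq\tE(u)+N\fd+O(1)$; moreover $0<s+m+1\leq2m+1$, and $|(\ts-s)\tE(u)|\leq2mN\fd$ by \eqref{eq:s}. The fourth holds because $(|K_\pi|+D)\cdot[\tom]^{m-1}\leq\fd$, by \eqref{eq:lost}.

Together with Step 3, the coefficients of $N\fd$ add up to $4m^2+m+12\leq8m^2$. This proves \eqref{eq:T1}.
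\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Futaki invariant of a Kcsc class vanishes. Conversely, suppose that it vanishes on the Lie algebra of $G$, so that $\tMab$ is $G$-invariant, and that $[\tom]$ contains no Kcsc metric. Let $u_j$ be given by Lemma \ref{diverge}, $N_j$ by Proposition \ref{apriori}, and $\varphi_j$ by Proposition \ref{transplant}.

The potential $u_j$ minimizes $\tMab+\tau_j(\tI-\tJ)$, and $\tau_j>0$. Hence it minimizes $\tI-\tJ$ on its own $G$-orbit. By \eqref{eq:aubin} and \eqref{eq:T2},
\[
\tJ(u_j)\leq m^2\inf_{g\in G}\tJ(gu_j)+O(1)\leq m^2\inf_{g\in G}J(g\varphi_j)+O(1).
\]
We also know that $\tMab(u_j)\leq\tMab(0)$. So \eqref{eq:coercive} and \eqref{eq:T1} give
\[
\frac{\sigma}{m^2}\,\tJ(u_j)\leq\Mab(\varphi_j)+O(1)\leq8m^2N_j\,\fd+O(1).
\]
Divide by $\tJ(u_j)$, let $j\to\infty$, and use \eqref{eq:N2} and \eqref{eq:range}. We obtain
\[
\sigma\leq\frac{384}{21}\,m^7\Big(\frac{21}{\alpha}\Big)^{m+1}\frac{\fd}{V}\leq\frac{384}{420}\,\sigma,
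\]
a contradiction.
\end{proof}

\section{Blow ups of points}\label{sec:blow}

In this section $M$ is a manifold satisfying \eqref{eq:scale2}, so that $V>(2m)^m$. We take $\pi=\pi_p$, $E=E_p$, $B=0$, and $D=\eps E$ with $0<\eps\leq1$. Then
\[
K_\pi=(m-1)E,\qquad\fd=\eps^m+(m-1)\eps^{m-1}\leq m\eps^{m-1}.
\]

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Condition \eqref{eq:scale} holds, because
\[
[\tom]+c_1(\tM)=\tfrac12\big([\omega]+2c_1(M)\big)+\tfrac12\big([\omega]-2(m-1+\eps)[E]\big).
\]
Normalize Lelong numbers so that $\log|z|^2$ has Lelong number one. If an $\omega$-psh function has Lelong number $c$ at $x$, the class $[\omega]-c[E_x]$ is pseudoeffective. Intersecting it with $([\omega]-2m[E_x])^{m-1}$ gives $c\leq V/(2m)$. By the uniform version of Skoda's theorem \cite[Chapter 8]{GZ},
\begin{equation}\label{eq:skoda}
\sup\Big\{\int e^{-a\psi}\lambda\ :\ \psi\text{ is $\omega$-psh},\ \sup\psi=0\Big\}<\infty\qquad\text{for }a<2m/V .
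\end{equation}
Near $p$ the density $\tl/\lambda$ is comparable with $|z|^{2-2m}$, so it belongs to $L^q(\lambda)$ for every $q<m/(m-1)$. By H\"older's inequality, \eqref{eq:alpha} holds with $\alpha=1/V$. Now apply Theorem \ref{main} with $G$ trivial and with a coercivity constant slightly smaller than $\sigma$.
\end{proof}

\subsection{The K-energy of the envelope}
From now on $\eps\leq\eps_0:=(5m)^{-2}$. For $a>0$ put
\[
\cL_a(\varphi)=\frac1a\log\int e^{-a\varphi}\lambda .
\]
This is nondecreasing in $a$. We write $B(x,r)$ for the geodesic balls of $\omega$.

\begin{prop}\label{envblow}
Let $\varphi$ be a smooth K\"ahler potential on $M$ with $\sup\varphi=0$. Then, uniformly in $r\in(0,1]$,
\begin{align*}
\tMab(P\varphi)\leq\Mab(\varphi)+\eps^{m-1}\Big[&\big(m(m-1)+(m+1)\eps\big)\frac{J(\varphi)}V+\eps\,\cL_1(\varphi)\\
&+m(m-1-\eps)\Big(\sup_{B(p,r)}\varphi-\eps\log r^2\Big)\Big]+O(1).
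\end{align*}
\end{prop}

\begin{proof}
Let $u=P\varphi$. We compare \eqref{eq:M1} and \eqref{eq:M2} with the lower signs. By \eqref{eq:envelope}, $\nu=\omega_\varphi^m-\mu$ is a positive measure of mass $\eps^m$, and $\psi=\varphi$ almost everywhere for $\mu$. We have $\Ent(\mu|\lambda)+\Ent(\nu|\lambda)\leq\Ent(\omega_\varphi^m|\lambda)$. Applying \eqref{eq:jensen} to $\nu$ and $f=-\varphi$, we obtain
\[
\Ent(\mu|\lambda)+\int\psi\,\mu\leq\Ent(\omega_\varphi^m|\lambda)+\int\varphi\,\omega_\varphi^m+\eps^m\cL_1(\varphi)+O(1).
\]
Lemma \ref{twisted} gives $\tE^{\theta_-}(u)\leq\cE^{\theta_-}(\varphi)+O(1)$. Since $\ts\leq m+1$, Lemma \ref{energy} gives
\[
(\ts-m-1)\,\tE(u)\leq(s-m-1)\,\cE(\varphi)+(s-\ts)J(\varphi).
\]
Here
\[
(s-\ts)V=m(m-1)\eps^{m-1}-\ts\eps^m\leq\eps^{m-1}\big(m(m-1)+(m+1)\eps\big).
\]
The last term of \eqref{eq:M2} is
\[
\tE^{K_\pi-D}(u)=(m-1-\eps)\,\tE^E(u)\leq m(m-1-\eps)\,\eps^{m-1}\sup_Eu .
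\]
Let $z$ be coordinates centred at $p$, and let $h$ be a local potential of $\omega$. The function $\psi+h-\eps\log|z|^2$ differs from $u$ by a function which is smooth near $E$. It is subharmonic on the strict transform of each line through $p$. By the maximum principle and $\psi\leq\varphi$,
\[
\sup_Eu\leq\sup_{B(p,r)}\varphi-\eps\log r^2+O(1).
\]
Adding up these inequalities proves the proposition.
\end{proof}

\subsection{The choice of the point}
To make use of Proposition \ref{envblow} we need a ball on which $\varphi$ is about as negative as $-\cL_a(\varphi)$. It is provided by the following quantitative form of Skoda's theorem.

\begin{lemma}\label{ball}
Let $a,\kappa>0$ with $4a\kappa<1$. There is a constant $C$ with the following property. For every $\omega$-psh function $\varphi$ with $\sup\varphi=0$ and $\cL_a(\varphi)<\infty$, not necessarily bounded, there are $x\in M$ and $r\in(0,1]$ such that
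\[
\sup_{B(x,r)}\varphi\leq\kappa\log r^2-\cL_a(\varphi)+C .
\]
\end{lemma}

\begin{proof}
Suppose that $\sup_{B(x,r)}\varphi\geq\kappa\log r^2-W$ for all $x$ and all $r\leq1$. It is enough to show that $\cL_a(\varphi)\leq W+O(1)$.

Cover $M$ by finitely many unit coordinate balls, such that the concentric balls of radius $20$ lie in the charts. In one chart let $v=\varphi+h$, where $h$ is a potential of $\omega$. Let $S_rv(x)$ be the supremum of $v$ on the Euclidean ball of centre $x$ and radius $r$. Then $S_rv\geq\kappa\log r^2-W-C_0$ on the unit ball, with $C_0=O(1)$. By the mean value inequality,
\[
S_{4r}v(y)-v(y)\leq O(1)\,r^{-2m}\int_{|z|<8r}|v(y+z)-v(y)|\,dz .
\]
The gradient of $v$ is uniformly bounded in $L^1$, since $\sup\varphi=0$. Therefore
\begin{equation}\label{eq:osc}
\int_{|y|<3}(S_{4r}v-v)\leq O(1)\,r .
\end{equation}

Given $t\geq0$, put $r=e^{-t/4\kappa}$. In the unit ball, the set $\{v+W+C_0<-t\}$ is contained in $Z=\{S_rv-v>t/2\}$. Cover the unit ball by $O(1)r^{-2m}$ balls $Q$ of radius $r$. Call $Q$ good if it contains a point $y$ with $S_{4r}v(y)-v(y)<2\kappa$. By \eqref{eq:osc}, the union of the other balls has volume at most $O(1)r$.

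By \cite[Proposition 4.4.5]{Ho}, the integral of $e^{-f}$ over the ball of radius $\frac12$ is bounded by a dimensional constant, whenever $f<1$ is psh in the unit ball and $f(0)=0$. For a good $Q$, apply this to $(v-v(y))/2\kappa$ on the ball of centre $y$ and radius $4r$. Since $S_rv\leq S_{4r}v(y)$ on $Q$, we get
\[
\int_Qe^{(S_rv-v)/2\kappa}\leq O(1)\,r^{2m}.
\]
Thus $Z\cap Q$ has volume at most $O(1)r^{2m}e^{-t/4\kappa}$. Altogether, $Z$ has volume at most $O(1)e^{-t/4\kappa}$. As $4a\kappa<1$, it follows that $\int e^{-a(\varphi+W)}\lambda=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
If $\sigma(\omega)\geq1$ the range of $\eps$ is empty, so we assume that $\sigma=\sigma(\omega)<1$.

\emph{Step 1: an optimal ray.} There is a geodesic ray $(\varphi_t)_{t\geq0}$ of finite energy potentials with
\begin{equation}\label{eq:ray}
\varphi_0=0,\qquad\sup\varphi_t=0,\qquad J(\varphi_t)=Vt,\qquad\Mab(\varphi_t)\leq\Mab(0)+\sigma Vt .
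\end{equation}
We recall the standard construction \cite{DH,BBJ}. Take potentials with supremum zero along which $J\to\infty$ and $\Mab/J\to\sigma$, and join them to $0$ by geodesic segments. Along these segments $\sup$ and $\cE$ are affine, and $\Mab$ is convex \cite{BB,BDL1}. Sets of normalized potentials of bounded entropy are strongly compact \cite{BBEGZ}, and $\Mab$ is lower semicontinuous. So the segments subconverge to a ray satisfying \eqref{eq:ray}. The function $(x,\xi)\mapsto\varphi_{\operatorname{Re}\xi}(x)$ is $\omega$-psh for $\operatorname{Re}\xi>0$.

The relations of Section \ref{sec:prel} for $\Mab$, $I$ and $J$ extend to finite energy potentials. Formula \eqref{eq:M1} with the upper signs gives
\[
\Ent(\omega_{\varphi_t}^m|\lambda)\leq\Mab(\varphi_t)+2mJ(\varphi_t)+O(1)\leq(2m+1)Vt+O(1).
\]
Fix $a=5m^2$. By \eqref{eq:jensen} and \eqref{eq:aubin},
\[
\cL_a(\varphi_t)\geq\frac{I(\varphi_t)}V-\frac{\Ent(\omega_{\varphi_t}^m|\lambda)}{aV}-O(1)\geq\Big(1+\frac1m-\frac{2m+1}{5m^2}\Big)t-O(1).
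\]
On the other hand, the Moser-Trudinger inequality of \cite{DGL} implies that $\cL_a\leq C_a(J+1)$ on finite energy potentials with supremum zero. Hence
\begin{equation}\label{eq:Lambda}
1+\frac1{2m}\leq\Lambda:=\limsup_{t\to\infty}\frac{\cL_a(\varphi_t)}t<\infty .
\end{equation}

\emph{Step 2: the point.} We claim that there are $p\in M$ and $b\geq0$ such that, in coordinates centred at $p$ and for all $t>0$,
\begin{equation}\label{eq:deep}
\varphi_t\leq-(\Lambda+\eps_0b)\,t+O(1)\qquad\text{on }\{|z|^2<e^{-bt}\}.
\end{equation}
Since $\eps_0=1/(5a)$, we can fix $\kappa>\eps_0$ with $4a\kappa<1$. Choose $t_j\to\infty$ realizing the upper limit in \eqref{eq:Lambda}, and apply Lemma \ref{ball} to $\varphi_{t_j}$. After passing to a subsequence, the centres $x_j$ converge to a point $p$. Take a chart centred at $p$ which contains the ball of radius $2$, and a potential $h\leq0$ of $\omega$ there. The functions
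\[
f_j(t,y)=\sup\{\varphi_t(z)+h(z)\ :\ |z-x_j|^2\leq e^{-y}\},\qquad t>0,\ y\geq0,
\]
are nonpositive, and they are convex by plurisubharmonicity. So they are nonincreasing in $t$, and $f_j(ct,cy)\leq cf_j(t,y)$ for $0<c\leq1$. Lemma \ref{ball} gives $b_j\geq0$ and $\Lambda_j\to\Lambda$ such that
\[
f_j(t_j,b_jt_j)\leq-(\Lambda_j+\kappa b_j)\,t_j .
\]
Let $b_*=\Lambda/(\kappa-\eps_0)$, let $j$ be large, and let $t\leq t_j$. If $b_j\leq b_*$, then $f_j(t,b_jt)\leq-(\Lambda_j+\eps_0b_j)t$. If $b_j>b_*$, then
\[
f_j(t,b_*t)\leq f_j(b_*t/b_j,\,b_*t)\leq-\kappa b_*t=-(\Lambda+\eps_0b_*)\,t .
\]
Letting $j\to\infty$ proves \eqref{eq:deep}, with $b$ a limit point of $\min\{b_j,b_*\}$. Note that $p$ does not depend on $\eps$.

\emph{Step 3: conclusion.} Fix $t$. By \cite{BDL1}, $\varphi_t$ is a strong limit of smooth K\"ahler potentials, with supremum zero, along which $\Mab$ converges. The functionals $J$ and $\cL_1$ converge as well \cite{BBEGZ}. By Hartogs' lemma, the approximating potentials eventually satisfy the bound \eqref{eq:deep} on the ball of half the radius. Apply Proposition \ref{envblow} to them at $p$, with $r$ comparable with $e^{-bt/2}$. Since $\eps\leq\eps_0$ and $\cL_1\leq\cL_a$, we find that as $t\to\infty$
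\[
\inf\tMab\leq\big(\sigma V+\eps^{m-1}\beta+o(1)\big)\,t,
\]
where
\[
\beta=m(m-1)+(m+1)\eps-\big(m(m-1)-(m+1)\eps\big)\Lambda .
\]
By \eqref{eq:Lambda} and $\eps\leq(5m)^{-2}$,
\[
\beta\leq-\frac{m-1}2+\frac94(m+1)\eps\leq-\frac25 .
\]
If $\eps^{m-1}\geq3V\sigma$, then $\sigma V+\eps^{m-1}\beta<0$, and $\tMab$ is unbounded below on bounded potentials. A Kcsc metric would minimize $\tMab$ among these \cite{BB,BDL1}. So $[\tom]$ contains none.
\end{proof}

\section{Examples}\label{sec:ex}

We close with three situations in which the uniformity of the range is what matters.

\begin{example}
Let $M$ be a K\"ahler-Einstein Fano variety with canonical singularities, such as the quotients $(\mathbb P^1\times\mathbb P^1)/\mathbb Z_2$ and $\mathbb P^2/\mathbb Z_3$ studied in \cite{ALM}. Take $[\omega]=2c_1(M)$ and $G=\operatorname{Aut}_0(M)$, so that \eqref{eq:coercive} holds by \cite{Da}. For a crepant resolution, \eqref{eq:scale} holds automatically with $B=0$. Moreover $\tl$ is comparable with $\lambda$, so $\alpha$ depends only on $M$, and $\fd=V-\tV$.

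Thus one constant serves for all $G$-equivariant crepant resolutions of $M$ and all $G$-invariant effective divisors $D$ on them. A K\"ahler class $2c_1(\tM)-[D]$ whose volume is at least
\[
\Big(1-\frac{\sigma}{20m^7}\Big(\frac\alpha{21}\Big)^{m+1}\Big)V
\]
contains a Kcsc metric exactly when its Futaki invariant vanishes. No condition is imposed on the relative sizes of the exceptional divisors.
\end{example}

\begin{example}
Let $M$ be a manifold with $c_1(M)=0$, and let $L$ be a very ample line bundle. The class $[\omega]=(2m+1)c_1(L)$ satisfies \eqref{eq:scale2}. Here $\Mab$ is the entropy up to $O(1)$, so \eqref{eq:jensen} and \eqref{eq:skoda} give $\sigma(\omega)\geq1/V$. By Theorem \ref{sharp}(i), whose proof uses only this inequality and \eqref{eq:scale2}, the blow up of any point has a Kcsc metric as soon as
\[
\eps^{m-1}<\frac1{20\,m^8\,21^{m+1}\,V^{m+2}} .
\]
The bound depends only on the dimension and on the degree. For instance it is the same for all smooth quartic surfaces, although their Ricci-flat metrics can have arbitrarily large curvature and arbitrarily small injectivity radius.
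\end{example}

\begin{example}\label{ex:ross}
Ross \cite{Ro} found curves $\Sigma$ of genus at least two such that $M=\Sigma\times\Sigma$ has an ample class without Kcsc metrics. Join the canonical class to it by a segment $[\omega_t]$, scaled so that \eqref{eq:scale2} holds along the whole segment. The Kcsc condition is open \cite{LS}, so there is a first value $t_*$ at which it fails.

For $t\uparrow t_*$ choose $\eta_t\to0$ such that $[\omega_t]-(1-\eta_t)[\omega_{t_*}]$ is ample. It is then the class of an effective real divisor $D_t$, and the defect of $D_t$ tends to zero. Apply Theorem \ref{main} with $\pi$ the identity, taking $\alpha$ from \eqref{eq:skoda}. Since $[\omega_t]-[D_t]$ contains no Kcsc metric, we must have $\sigma(\omega_t)\to0$.

So Theorem \ref{sharp}(ii) is not vacuous. As $t\uparrow t_*$, the size up to which all blow ups of $(M,[\omega_t])$ are Kcsc tends to zero, and it stays between two fixed positive multiples of $\sigma(\omega_t)$.
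\end{example}

\subsection{Equivariant version}
When not all the automorphisms of $M$ lift to $\tM$, it is useful to assume coercivity only for invariant potentials.

\begin{teo}
In the setting of Theorem \ref{main}, let $K$ be a compact group acting holomorphically on $M$ and $\tM$, commuting with $\pi$ and preserving $\omega$ and $D$. Then the conclusion holds if \eqref{eq:coercive} is assumed only for $K$-invariant functions $\varphi$.
\end{teo}

\begin{proof}
Choose $\tom$ to be $K$-invariant, so that $\ell$ is invariant too. The solutions $u_j$ of \eqref{eq:path} and $\varphi_j$ of \eqref{eq:MA} are unique, hence invariant. The proof of Theorem \ref{main} uses \eqref{eq:coercive} only for the functions $\varphi_j$.
\end{proof}

\end{document}
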